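# Sharp stability for Serrin's problem and the Soap Bubble Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the class of domains considered by Magnanini and Poggesi, we determine the optimal modulus of stability for Serrin's problem and for Alexandrov's theorem, in every dimension and for every $L^p$ deviation, $1\le p\le\infty$. For Serrin's problem we also prove two linear estimates whose constants depend only on the dimension and a volume bound. One is in measure and allows bubbling. The other is in Hausdorff distance and holds below the volume of two balls.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a nonempty bounded open set with $C^2$ boundary $\Gamma$, outer normal $\nu$ and mean curvature $H$ (equal to $1$ for the unit ball $B$). Let $u$ solve
$$\Delta u=N\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma .$$
Put $n=N-1$, $R=N|\Omega|/|\Gamma|$ and $H_0=1/R$. For $z\in\Omega$ put $\rho_i=\min_\Gamma|x-z|$ and $\rho_e=\max_\Gamma|x-z|$.

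Let $d$ be the diameter, $r_i,r_e$ the radii of the uniform interior and exterior sphere conditions, and $M=\max|\nabla u|$. Then $r_i\le u_\nu\le M\le C(N,d,r_e)$, and $M\le C(N)d$ if $H\ge0$; see [MP20, §2].

### Previous results

**Serrin's problem.** Let $\varepsilon=\|u_\nu-R\|_{L^2(\Gamma)}$ be small and let $\theta>0$ be arbitrary. Magnanini and Poggesi [MP20] bounded $\rho_e-\rho_i$ by $C\varepsilon$ for $N=2$, by $C\varepsilon^{1-\theta}$ for $N=3$, and by $C\varepsilon^{2/(N-1)}$ for $N\ge4$. Here $C$ depends on $N,r_i,r_e,d,\theta$. In [MP23] they obtained $\varepsilon\log(1/\varepsilon)$ for $N=3$ and $\varepsilon^{4/(N+1)-\theta}$ for $N\ge4$. They can take $\theta=0$ if $C$ also depends on the $C^{2,\gamma}$ regularity of $\Gamma$.

Linear estimates are known in Hölder norms for small perturbations of a ball [GO]. Feldman [F] proved a linear bound for the symmetric difference with a ball in terms of an $L^2$ deviation, with a constant depending on the regularity of $\Omega$.

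Without regularity bounds, Brandolini, Nitsch, Salani and Trombetti [BNST] proved closeness to a finite union of balls at a Hölder rate. Finding optimal exponents in the presence of bubbling is listed as an open problem in [P].

**The Soap Bubble Theorem.** For $\|H-H_0\|_{L^2}$, the exponents of [MP20] are $1$ for $N\le3$, $1-\theta$ for $N=4$, and $2/(N-2)$ for $N\ge5$. For $L^1$ deviations they are halved. Linear estimates for stronger deviations are in [CV, KM]. A linear estimate in measure for sets of small excess is in [FZ].

The best bounds I know for $\rho_e-\rho_i$ are due to Gonçalves da Silva and Poggesi [GP]. They treat $\varepsilon=\|H-H_0\|_{L^p}$ with $p>1$ and $p\ge 2n/(N+1)$, in all the classes $C^{k,\alpha}$. Under two-sided sphere conditions their rates are $\varepsilon$, $\varepsilon\log(1/\varepsilon)$ and $\varepsilon^{2p/n}$ for $2p>n$, $2p=n$ and $2p<n$ respectively.

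### New results

Let $L(t)=\log(2+1/t)$. Put $\beta=1-1/p$ if $p>1$, and $\beta=1$ if $p=1$. For $a\in\{1,2\}$ define
$$
\Phi_{a,p}(\varepsilon)=\begin{cases}\varepsilon& \text{if } ap>n,\\ \varepsilon\,L(\varepsilon)^{\beta}&\text{if } ap=n,\\ \varepsilon^{\,2p/(n+(2-a)p)}&\text{if } ap<n.\end{cases}
$$

**Theorem 1.** *Let $\Omega$ be connected, let $z$ be a global minimum point of $u$, and let $1\le p\le\infty$. There is $C=C(N,p,r_i,d,M)$ such that*
$$\rho_e-\rho_i\le C\,\Phi_{1,p}\big(\|u_\nu-R\|_{L^p(\Gamma)}\big),\tag{1.1}$$
$$\rho_e-\rho_i\le C\,\Phi_{2,p}\big(\|H-H_0\|_{L^p(\Gamma)}\big).\tag{1.2}$$
*For all $N$ and $p$ both rates are optimal, including the powers of the logarithm. This remains so among smooth convex domains with principal curvatures in $[1/2,2]$, and with $z$ chosen freely.*

The constant is controlled by $N,p,r_i,r_e,d$, and $r_e$ is not needed if $H\ge0$. So the hypotheses are those of [MP20]. The improvements are as follows.

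- For $p=2$, (1.1) gives $\varepsilon\sqrt{\log(1/\varepsilon)}$ if $N=3$. If $N\ge4$ it gives $\varepsilon^{4/(N+1)}$, with no loss and no extra regularity.
- For $p>N-1$, (1.1) is linear in every dimension. For $p=1$ and $N\ge4$ its exponent is $2/N$, against $1/(N-1)$ in [MP20].
- Estimate (1.2) lowers the logarithm of [GP] to its optimal power. For $N=5$ and $p=2$ the rate is $\varepsilon\sqrt{\log(1/\varepsilon)}$.
- Estimate (1.2) covers all $p\ge1$. For the noncritical $p$ treated in [GP], the rate agrees with theirs.

For $p=1$, the deviation in (1.2) may be replaced by $\int_\Gamma(H_0-H)^+$. This follows from (3.1) below and $r_i\le u_\nu\le M$. For $p<N-1$ the dependence on $M$ cannot be dropped, as the annuli $B\setminus\overline{B_s}$ with $s\to0$ show.

In the next two theorems $\Omega$ need not be connected, and the constants do not involve $r_i$, $r_e$, $M$ or $d$. The reference value of $u_\nu$ is scaled to $1$.

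**Theorem 2.** *If $|\Omega|\le V$, there are $k\ge0$ unit balls $B^1,\dots,B^k$ such that*
$$\Big|\Omega\,\triangle\bigcup_jB^j\Big|+\sum_{i<j}|B^i\cap B^j|+\big||\Gamma|-k|\partial B|\big|\le C(N,V)\int_\Gamma|u_\nu^2-1| .$$

**Theorem 3.** *Let $V<2|B|$. There are $\sigma_0,C>0$, depending only on $N$ and $V$, with the following property. If $|\Omega|\le V$ and $\sigma=\|u_\nu-1\|_{L^\infty(\Gamma)}\le\sigma_0$, then for some $z$*
$$B_{1-C\sigma}(z)\subset\Omega\subset B_{1+C\sigma}(z).$$

Ellipsoids show that both linear rates are optimal. Two disjoint balls show that the threshold $2|B|$ is optimal.

If $\|u_\nu-1\|_{L^2}\le1$, the right side in Theorem 2 is at most $C(N,V)\|u_\nu-1\|_{L^2}$. So Theorem 2 removes the regularity parameters from the linear estimate of [F] and weakens its deviation. It also settles the question of the optimal bubbling exponent for Serrin's problem, when distance is measured by the symmetric difference. The constants in Theorems 2 and 3 come from compactness and are not explicit.

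We use Weinberger's $P$-function [W] and the harmonic function $h$ of [MP20]. For (1.2) we pass to a graph over the sphere, as in [KM, GP]. The linear estimates come from identity (2.4), whose only nonlinear term is quadratic in $\nabla h$.

## 2. Identities and an interior estimate

Let $v=-u$, extended by zero outside $\Omega$. Then $v\in C^1(\overline\Omega)\cap W^{2,q}(\Omega)$ for all $q<\infty$. On $\mathbb R^N$,
$$\Delta v=-N1_\Omega+u_\nu\,\mathcal H^{n}|_\Gamma\ \ge-N .$$
Set
$$P=|\nabla v|^2+2v,\qquad A=\nabla^2v+I,\qquad b_z=\tfrac12(1-|x-z|^2),\qquad b=b_0 .$$
In $\Omega$ the matrix $A$ is trace-free, and
$$\nabla P=2A\nabla v,\qquad \Delta P=2|A|^2.\tag{2.1}$$
The boundary value of $P$ is $u_\nu^2$.

For subharmonic $f\in C(\overline\Omega)$, Green's formula and the Riesz decomposition give
$$\int_\Omega v\,\Delta f+N\int_\Omega f=\int_\Gamma f\,u_\nu .\tag{2.2}$$

The tensor $T=(|\nabla v|^2-2Nv+1)I-2\nabla v\otimes\nabla v$ is divergence-free in $\Omega$, and $\int|\nabla v|^2=N\int v$. This gives the Rellich–Pohozaev identities: for every Lipschitz field $X$,
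$$\int_\Omega T:DX=\int_\Gamma(1-u_\nu^2)\,X\cdot\nu,\qquad \int_\Omega\operatorname{tr}T=N\int_\Omega(1-P).\tag{2.3}$$

The functions $h=v-b$ and $g=x\cdot\nabla h-h$ are harmonic in $\Omega$, and $\nabla^2h=A$. Substituting $\nabla v=\nabla h-x$ into $P$ gives
$$2g=|\nabla h|^2-(P-1).\tag{2.4}$$

**Lemma 4.** *Let $v$ be any solution of $\Delta v=-N$ in $B_\rho$ with $\nabla v(0)=0$, and let $\rho'<\rho$. Then*
$$\|v-b\|_{C^1(B_{\rho'})}\le C(N,\rho,\rho')\int_{B_\rho}|P-1| .$$

*Proof.* Call the integral $E$. We shrink the ball slightly at each step.

Test $\Delta(P-1)=2|A|^2$ with a cutoff. Since $A$ is harmonic, we get $|A|^2\le CE$ pointwise. As $\nabla h(0)=0$, also $|\nabla h|^2\le CE$. By (2.4), the $L^1$ norm of the harmonic function $g$, and hence its $C^2$ norm, is at most $CE$.

Now $\nabla g(0)=0$ and $g(0)=-h(0)$. Differentiating $(h(tx)-h(0))/t$ in $t$ gives
$$h(x)=-g(0)+\int_0^1\frac{g(tx)-g(0)}{t^2}\,dt .$$
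Thus $|h|\le CE$. The gradient bound follows because $h$ is harmonic. ∎

## 3. Proof of (1.1) and (1.2)

Since $R$ is the mean of $u_\nu$, we have $r_i\le R\le M$. So we may assume $R=1$ and $z=0$. Then $|\Gamma|=N|\Omega|\le C$.

Let $a=1$ for (1.1) and $a=2$ for (1.2), and let $\varepsilon$ be the corresponding $L^p$ deviation. The $L^1$ deviation is at most $C\varepsilon$. Since $\rho_e-\rho_i\le d$, we may assume that $\varepsilon$ is small.

On $\Gamma$ we have $h=(|x|^2-1)/2$ and $\nabla h=x-u_\nu\nu$. Put
$$m=\max_{\overline\Omega}|h|=\max_\Gamma|h|,\qquad Q=|x-\nu|^2\ \text{ on }\Gamma .$$
Then $\rho_e-\rho_i\le4m$, and we may assume $m>0$.

### 3.1. Common preliminaries

We quote two facts. The first is the identity, recalled in [MP20, §1],
$$\frac1n\int_\Omega|A|^2+\int_\Gamma(u_\nu-1)^2=\int_\Gamma(1-H)u_\nu^2 .\tag{3.1}$$
The second is the trace inequality [MP20, Lemma 2.5(i), with Remarks 2.4 and 2.9], which applies because $\nabla h(0)=0$:
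$$\int_\Gamma|\nabla h|^2\le C(N,r_i,d,M)\int_\Omega v|A|^2 .\tag{3.2}$$

If $a=1$, apply (2.2) to $(P-1)_+$ and (2.3) to $X=x$. This gives
$$\int_\Omega|P-1|\le C\varepsilon .\tag{3.3}$$
Then (2.2) with $f=P-1$ gives $\int v|A|^2\le C\varepsilon$. Also $\int_\Gamma(u_\nu-1)^2\le C\varepsilon$, since $u_\nu\le M$. If $a=2$, these last two bounds follow from (3.1). In both cases (3.2) yields
$$\int_\Gamma Q\le C\varepsilon.\tag{3.4}$$

On $\Gamma$ we have $h^2\le CQ$, so (2.2) gives $\int_\Omega h^2\le C\varepsilon$. Since $|\nabla h|\le M+d$, the interior sphere condition gives $|h|\ge m/2$ on a set of measure at least $cm^N$. Hence $m^{N+2}\le C\varepsilon$, and we may assume that $m$ is as small as we wish.

**Lemma 5.** *We have $Q\le Cm$. Moreover $\Gamma=\{e^{\phi(\theta)}\theta:\theta\in\mathbb S^n\}$, where*
$$|\phi|\le Cm,\qquad|\nabla\phi|^2\le Cm,\qquad\int_{\mathbb S^n}|\nabla\phi|^2\le C\varepsilon .\tag{3.5}$$
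*Finally, there is $\alpha=\alpha(N)\in(0,1)$ such that*
$$|h(x)-h(x_0)|\le Cm\big(|x-x_0|/\sqrt m\big)^\alpha\qquad(x_0\in\Gamma,\ x\in\overline\Omega).\tag{3.6}$$

*Proof.* For $x\in\Gamma$ we have $B_{r_i}(x-r_i\nu)\subset B_{\rho_e}$, so $|x-r_i\nu|\le\rho_e-r_i$. Squaring gives
$$2r_i(\rho_e-x\cdot\nu)\le\rho_e^2-|x|^2\le4m .$$
Thus $x\cdot\nu\ge1-Cm$, and $Q=|x|^2+1-2x\cdot\nu\le Cm$.

In particular $x\cdot\nu>0$. So every ray from $0$ crosses $\Gamma$ exactly once and transversally, and $\Gamma$ is a $C^2$ radial graph. Its normal is $(\theta-\nabla\phi)/\sqrt{1+|\nabla\phi|^2}$, so $|\nabla\phi|^2\le CQ$. With (3.4), this proves (3.5).

For $x\in\Gamma$, (3.5) gives $|h(x)-h(x_0)|\le\min\{2m,\,C\sqrt m\,|x-x_0|\}$. This implies (3.6) on $\Gamma$.

Consider a ray from $x_0$ whose direction $\xi$ satisfies $\angle(\xi,x_0)\le\pi/4$. Wherever it meets $\Gamma$ we have $\xi\cdot\nu>0$, because $Q$ is small. So the ray never enters $\Omega$.

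The cone $\{y:\angle(y,x_0)>\pi/6\}$ carries a positive harmonic function, homogeneous of some degree $\alpha\in(0,1)$, given by the first Dirichlet eigenfunction of its cross-section. This function is comparable to $|y|^\alpha$ where $\angle(y,x_0)\ge\pi/4$. Using it as a barrier, with $y=x-x_0$, extends (3.6) to $\Omega$. ∎

Define
$$\gamma_a(t)=\begin{cases}1&n<a,\\ L(t)&n=a,\\ t^{a-n}&n>a,\end{cases}\qquad\qquad K_a(s)=\begin{cases}1&ap>n,\\ L(s)^\beta&ap=n,\\ s^{a-n/p}&ap<n.\end{cases}$$
Let $\Sigma$ be a sphere of fixed radius in $\mathbb R^N$, let $x_0\in\Sigma$, and let $0<s<1$. Integration in polar coordinates gives
$$\|\gamma_a(s+|\cdot-x_0|)\|_{L^{p'}(\Sigma)}\le CK_a(s).\tag{3.7}$$

It suffices to prove
$$m\le C\varepsilon K_a(\sqrt m).\tag{3.8}$$
Indeed, solving (3.8) for $m$ gives $m\le C\Phi_{a,p}(\varepsilon)$. In the critical case, use that either $m\le\varepsilon$ or $L(\sqrt m)\le L(\varepsilon)$.

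Choose $x_0\in\Gamma$ with $|h(x_0)|=m$. It is a nearest or farthest point from $0$, so $\nu(x_0)=\theta_0:=x_0/|x_0|$. Put $s=\kappa\sqrt m$. The small constants $\kappa$ and $r\le\min\{r_i,1/4\}$ will be fixed below, and $m$ is then assumed small in terms of them. Constants written $C$ do not depend on $r$ or $\kappa$.

### 3.2. Serrin's problem

Let $F$ be the harmonic extension of $|u_\nu-1|$ to $\Omega$. By (2.4) and $Q\le Cm$,
$$|g|\le Cm+CF$$
on $\Gamma$, and hence in $\Omega$.

Put $x_t=x_0-t\theta_0$. For small $m$ we have $B_{1-r/4}\subset\Omega$ and $|x_r|<1-r/2$. So Lemma 4 and (3.3) give $|h(x_r)|\le C_r\varepsilon$. Integrate the identity
$$\frac{d}{d\tau}\frac{h(\tau\theta_0)}\tau=\frac{g(\tau\theta_0)}{\tau^2}$$
from $x_r$ to $x_s$, and use (3.6) between $x_s$ and $x_0$. We obtain
$$m\le C(\kappa^\alpha+r)m+C_r\varepsilon+C\int_s^rF(x_t)\,dt.\tag{3.9}$$

The ball $B^*=B_r(x_r)$ lies in $\Omega$, and $x_0\in\partial B^*$. We claim that $\|F\|_{L^p(\partial B^*)}\le C_r\varepsilon$. For $p=\infty$ this is the maximum principle. For $p<\infty$, let $F_p\ge F^p$ be the harmonic extension of $|u_\nu-1|^p$. The mean value property and (2.2) give
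$$\int_{\partial B^*}F^p\le\int_{\partial B^*}F_p=\frac Nr\int_{B^*}F_p\le\frac Mr\,\varepsilon^p .$$

For $0<t<r$, the Poisson kernel of $B^*$ at $(x_t,\xi)$ is at most
$$Ct\,|x_t-\xi|^{-N}\le C(t+|\xi-x_0|)^{-n}.$$
By Hölder's inequality and (3.7),
$$\int_s^rF(x_t)\,dt\le C\int_{\partial B^*}F(\xi)\,\gamma_1(s+|\xi-x_0|)\,d\xi\le C_r\,\varepsilon K_1(s).$$
Fix $\kappa$ and $r$ so that the first term on the right of (3.9) is at most $m/2$. This proves (3.8) for $a=1$. ∎

### 3.3. The Soap Bubble Theorem

Let $W=\sqrt{1+|\nabla\phi|^2}$. The mean curvature of the radial graph satisfies $ne^\phi H=n/W-\operatorname{div}(\nabla\phi/W)$ on $\mathbb S^n$. Equivalently,
$$-\Delta\phi-n\phi=ne^\phi(H-1)+n(e^\phi-1-\phi)+n(1-W^{-1})-\operatorname{div}\big((1-W^{-1})\nabla\phi\big).\tag{3.10}$$

Let $\Pi$ be the projection onto the spherical harmonics of degree one, which form the kernel of $-\Delta-n$. Since $h$ is harmonic and $\nabla h(0)=0$, we have $\Pi[h(\rho_i\,\cdot)]=0$. By (3.6),
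$$h(\rho_i\theta)=h(e^{\phi(\theta)}\theta)+O(m^{1+\alpha/2})=\phi(\theta)+O(m^{1+\alpha/2}).$$
Hence $|\Pi\phi|\le Cm^{1+\alpha/2}$.

The Green kernel $G$ of $(-\Delta-n)^{-1}(I-\Pi)$ on the round sphere satisfies the standard bounds
$$|G(\theta,\xi)|\le C\gamma_2(|\theta-\xi|),\qquad|\nabla_\xi G(\theta,\xi)|\le C|\theta-\xi|^{1-n}.$$
Apply it to (3.10) and use (3.5).

- The second term on the right contributes $O(m^2)$.
- The fourth contributes $O(m^{3/2})$, after an integration by parts.
- The third is at most $Cm$ pointwise and at most $C\varepsilon$ in $L^1$. Splitting the integral at $|\theta-\xi|=r$ bounds its contribution by $Crm+C_r\varepsilon$.

Therefore
$$|\phi(\theta)|\le C(r+m^{\alpha/2})m+C_r\varepsilon+C\int_{\mathbb S^n}\gamma_2(|\theta-\xi|)\,|H-1|\,d\xi .$$

Average this over the cap $|\theta-\theta_0|<s$. For small $\kappa$, (3.5) gives $|\phi|\ge m/2$ on the cap. The average of $\gamma_2(|\theta-\xi|)$ is at most $C\gamma_2(s+|\theta_0-\xi|)$. By (3.7),
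$$m/2\le C(r+m^{\alpha/2})m+C_r\varepsilon+C\varepsilon K_2(s).$$
Taking $r$ small proves (3.8) for $a=2$. ∎

## 4. Optimality in Theorem 1

It suffices to bound from above the deviations from the constant $1$. Indeed, $R$ is the mean of $u_\nu$. By Minkowski's formula, $H_0$ is the mean of $H$ with weight $x\cdot\nu$, and this weight will be close to $1$. Below, $\kappa>0$ is small and fixed, and $s\to0$.

If $ap>n$, take the ellipsoids $\{b+s(x_1^2-x_2^2)>0\}$. Their deviations are $O(s)$, while $\rho_e-\rho_i\ge cs$.

In Cases 1–3 we choose $h$ harmonic in $B_{1+s}$ such that, on the shell $\{||x|-1|\le s/2\}$,
$$|h|=o(s),\qquad|\nabla h|\le Cs,\qquad|\nabla^2h|\le C\kappa .$$
The zero set of $b+h$ in the shell is then a smooth radial graph, with radius $1+(1+o(1))h(\theta)$ and principal curvatures in $[1/2,2]$. In the enclosed domain, $v=b+h$. On its boundary,
$$|u_\nu-1|\le C(|h|+|\nabla h|),\qquad|H-1|\le C(|h|+|\nabla h|+|\nabla^2h|).$$

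In each case $m:=h(e_1)>0$, and $h=o(m)$ uniformly away from $e_1$. So the width of the domain is at least $2+m-o(m)$ in direction $e_1$, and at most $2+o(m)$ in direction $e_2$. All widths lie in $[2\rho_i,2\rho_e]$. Hence $\rho_e-\rho_i\ge m/3$ for every center $z$. It remains to check that $\Phi_{a,p}(\varepsilon)\le Cm$.

We use the rescaled Poisson kernels
$$\Psi_t(x)=t^{N-1}\frac{(1+t)^2-|x|^2}{|x-(1+t)e_1|^N},\qquad s\le t\le1 .$$
They satisfy $\Psi_t(e_1)=2+t$. On the shell,
$$|\nabla^j\Psi_t|\le Ct^{N-j}(t+|x-e_1|)^{-N}\qquad(j=0,1,2).$$

**Case 1: $ap<n$.** Take $h=\kappa s^2\Psi_s$. Then $m\asymp s^2$ and $\varepsilon\le Cs^{2-a+n/p}$.

**Case 2: $ap=n$, $p>1$.** Take $h=\kappa s^2\int_s^{\sqrt s}\Psi_t\,dt/t$. Then $m\asymp s^2L(s)$ and
$$\sum_{j\le a}|\nabla^jh|\le Cs^2(s+|x-e_1|)^{-a}.$$
Hence $\varepsilon\le Cs^2L(s)^{1/p}$.

**Case 3: $a=p=1$, $N=2$.** Take $h=-\kappa s^2\log|x-y|$ with $y=(1+s)e_1$. Then $m\asymp s^2L(s)$ and
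$$x\cdot\nabla h=-\frac{\kappa s^2}2\Big(1+\frac{|x|^2-|y|^2}{|x-y|^2}\Big).$$
The functions $x\cdot\nabla h$, $h$ and $|\nabla h|^2$ all have $L^1(\Gamma)$ norm $O(s^2)$. By (2.4), $\varepsilon\le Cs^2$.

**Case 4: $a=2$, $p=1$, $N=3$.** Take the radial graph $e^\phi\theta$ with $\phi=-\kappa s^2\log(s^2+y)$, where $y=1-\theta_1$. Then $|\nabla\phi|\le Cs$, $|\nabla^2\phi|\le C\kappa$, and
$$\Delta\phi=-\kappa s^2\Big(\frac{s^2(2-y)}{(s^2+y)^2}-\frac y{s^2+y}\Big).$$
The area element is $2\pi\,dy$, so $\|\Delta\phi\|_{L^1}+\|\phi\|_{L^1}\le Cs^2$. By (3.10), $\varepsilon\le Cs^2$. The width argument applies with $m=\phi(e_1)\asymp s^2L(s)$.

In all four cases $\Phi_{a,p}(\varepsilon)\le Cm$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Put $\delta=\int_\Gamma|u_\nu^2-1|$. It dominates both $\int_\Gamma|u_\nu-1|$ and $\int_\Gamma u_\nu|u_\nu-1|$. In particular,
$$\big||\Gamma|-N|\Omega|\big|\le\delta.\tag{5.1}$$
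We also use Talenti's classical bound $v\le\frac12(V/|B|)^{2/N}$.

### 5.1. Integral estimates

**Lemma 6.** *With constants depending only on $N$ and $V$:*

*(a) there is a union $U$ of at most $C$ balls of radius $C$ such that $|\Omega\setminus U|\le C\delta$;*

*(b) $\displaystyle\int_\Omega|P-1|+\int_\Omega\frac{v|A|^2}{\sqrt P}\le C\delta$.*

*Proof. Step 1: the positive part of $P-1$.* Let $S=\sqrt P$. Since $A$ is symmetric and trace-free, $|A\xi|^2\le\frac{N-1}N|A|^2|\xi|^2$ for all $\xi$, as in the refined Kato inequality. Since $|\nabla v|\le S$, (2.1) gives
$$|\nabla S|\le|A|,\qquad\Delta S=\frac{|A|^2}S-\frac{|A\nabla v|^2}{S^3}\ge\frac{|A|^2}{NS}.\tag{5.2}$$
Apply (2.2) to $(S-1)_+$:
$$\frac1N\int_{\{S>1\}}\frac{v|A|^2}S+N\int_\Omega(S-1)_+\le\delta .$$
In particular $|\{S>2\}|\le\delta$.

Test $-\Delta v=N$ with $v\chi$, where $\chi=\min\{(S-2)_+,1\}$. By Cauchy–Schwarz and the last two bounds,
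$$\int_\Omega\chi|\nabla v|^2\le N\int_\Omega v\chi+3\int_{\{2<S<3\}}v|A|\le C\delta .$$
Thus $\int_{\{S\ge3\}}P\le C\delta$. On $\{1<S<3\}$ we have $P-1\le4(S-1)$. Hence
$$\int(|\nabla v|-1)_+\le\int(P-1)_+\le C\delta.\tag{5.3}$$

*Step 2: proof of (a).* We adapt the usual isoperimetric truncation argument. Let $Z$ be the union of $[0,1]^N$ and of all closed unit lattice cubes in which $\Omega$ has measure greater than $\kappa$. There are at most $1+V/\kappa$ cubes in $Z$. For $t>0$ set
$$\Omega_t=\Omega\cap\{\operatorname{dist}(\cdot,Z)>t\},\qquad\mu(t)=|\Omega_t|,\qquad Y(t)=\int_{\Omega_t}(1+|\nabla v|).$$

Sum the relative isoperimetric inequality over all lattice cubes. For small $\kappa=\kappa(N)$ this gives
$$\operatorname{Per}(\Omega_t)\ge c\kappa^{-1/N}\mu\ge2N\mu .$$

Let $\Gamma_t=\Gamma\cap\{\operatorname{dist}(\cdot,Z)>t\}$ and $\Sigma_t=\Omega\cap\{\operatorname{dist}(\cdot,Z)=t\}$. For a.e. $t$, the divergence theorem and the coarea formula give
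$$\operatorname{Per}(\Omega_t)\le\delta+\int_{\Gamma_t}u_\nu+|\Sigma_t|\le\delta+N\mu+\int_{\Sigma_t}(1+|\nabla v|)=\delta+N\mu-Y'.$$
Absorb $N\mu$ into the left side and use the isoperimetric inequality:
$$c\mu^{1-1/N}\le\delta-Y'.$$
Also $\mu\le Y\le2\mu+C\delta$, by (5.3).

Suppose $\mu(t_0)>C_1\delta$, where $C_1=C_1(N,V)$ is large. On $(0,t_0)$ we then have $Y\le3\mu\le3V$ and $\delta\le\frac c2\mu^{1-1/N}$. So $-(Y^{1/N})'\ge c'>0$ there, which forces $t_0\le C$. This proves (a).

*Step 3: proof of (b).* Let $I_i$ be the projection of $U$ on the $i$-th axis, and let $X_i(x)=\int_{-\infty}^{x_i}1_{I_i}$. Then $|X|+|DX|\le C$, and $DX=I$ on $U$. Moreover $|T|\le C(1+(P-1)_+)$. By (2.3), (a) and (5.3),
$$N\Big|\int_\Omega(1-P)\Big|\le C\delta+C\int_{\Omega\setminus U}|T|\le C\delta .$$
With (5.3), this gives $\int_\Omega|P-1|\le C\delta$. The remaining bound follows from (5.2) and (2.2) with $f=S-1$, because $|S-1|\le|P-1|$. ∎

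### 5.2. Locating the balls

Consider a sequence of sets $\Omega_l$ with $|\Omega_l|\le V$ and $\delta_l\to0$. We omit the index $l$. From now on constants may depend on the sequence but not on $l$, and estimates are asserted for large $l$. We write $v^t(x)$ for the mean of $v$ over $B_t(x)$.

**Lemma 7.** *Fix $\rho\in[4/5,1)$. Along a subsequence there are $k\ge0$ and points $z_1,\dots,z_k$, depending on $l$, such that:*

*(i) $\liminf|z_i-z_j|\ge2$ for $i\ne j$;*

*(ii) $v-\sum_j(b_{z_j})_+\to0$ in $L^1(\mathbb R^N)$;*

*(iii) $\|v-b_{z_j}\|_{W^{1,1}(B_\rho(z_j))}\le C\delta$ for each $j$.*

*Proof.* Along a subsequence, the balls of Lemma 6(a) form finitely many clusters of bounded diameter whose mutual distances diverge. Translate so that a given cluster stays bounded.

The functions $v$ are bounded in $H^1\cap L^\infty$, so along a further subsequence $v\to v_\infty$ in $L^2_{\rm loc}$. The limit is nonnegative. It has compact support by Lemma 6(a), and it is $1$-Lipschitz by (5.3).

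The sets $\Omega$ may have small holes inside $\{v_\infty>0\}$, so we first fill them. Take balls $B'\Subset B''\Subset\{v_\infty>0\}$, and $t>0$ with $v_\infty\ge5t$ on $B''$. Then $v^t\ge3t$ on $B''$ for large $l$. Moreover,
$$|v(x)-v^t(x)|\le t+\frac t{|B_t|}\int_{B_t}\int_0^1(|\nabla v|-1)_+(x+s\xi)\,ds\,d\xi .$$
By (5.3), the last term has $L^1$ norm at most $Ct\delta$. It exceeds $t$ on $E=B''\cap\{v<t\}$. Hence $|E|\le C\delta$, and by (5.3) again,
$$\int_E(1+|\nabla v|^2)\le C\delta .$$
In particular $|B''\setminus\Omega|\le C\delta$.

Test the distribution $\Delta v$ with $\eta\,(t-v)_+$, where $\eta\in C_c^\infty(B'')$ is nonnegative and equals $1$ on $B'$. This gives
$$t\int_{\Gamma\cap B'}u_\nu\le C\int_E(1+|\nabla v|^2)\le C\delta .$$
So the nonnegative measure $\lambda=\Delta v+N$ satisfies $\lambda(B')\le C\delta$.

Let $\bar v$ solve $\Delta\bar v=-N$ in $B'$ with $\bar v=v$ on $\partial B'$. Then $w=\bar v-v$ is the Green potential of $\lambda$ in $B'$, and $0\le w\le\bar v\le C$. Consequently,
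$$\|w\|_{W^{1,1}(B')}\le C\delta,\qquad\int_{B'}|\nabla w|^2=\int_{B'} w\,d\lambda\le C\delta .\tag{5.4}$$
Put $\bar P=|\nabla\bar v|^2+2\bar v$. We have
$$\bar P-P=2\nabla v\cdot\nabla w+|\nabla w|^2+2w,\qquad|\nabla v||\nabla w|\le|\nabla w|+|\nabla w|^2+(P-1)_+ .$$
With Lemma 6(b) and $|B'\setminus\Omega|\le C\delta$, this yields
$$\int_{B'}|\bar P-1|\le C\delta.\tag{5.5}$$

By (5.4), $\bar v\to v_\infty$ in $L^1(B')$, and hence locally smoothly. So on $\{v_\infty>0\}$ we have $\Delta v_\infty=-N$ and $|\nabla v_\infty|^2+2v_\infty=1$. By (2.1), $\nabla^2v_\infty=-I$ there. On each component of this set, therefore, $v_\infty=b_y$ for some $y$. Since $v_\infty$ vanishes on its boundary, the component is $B_1(y)$. There are finitely many components.

For each component take $B'=B_{\rho'}(y)$ with $\rho<\rho'<1$. For large $l$, $\bar v$ has a local maximum point $z$, with $z\to y$. Lemma 4 centered at $z$, together with (5.4) and (5.5), gives (iii).

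Collect these points over all clusters. Then (i) holds because the limit balls in one cluster are disjoint. Statement (ii) follows from the local convergence and Lemma 6(a). ∎

### 5.3. The linear estimate

Suppose Theorem 2 fails. Then there are sets $\Omega_l$ for which its left side exceeds $l\delta_l$ for every family of balls. Taking the empty family and using (5.1) shows that $\delta_l\to0$. Apply Lemma 7 and put $B^j=B_1(z_j)$. We show that the left side is at most $C\delta$, which is a contradiction.

**Step 1: the volume.** Since $\Delta v\ge-N$, we have $v\le v^t+t^2/2$ for every $t>0$. By (ii), $v\le\sum_j(b_{z_j})_++o(1)$ uniformly. So $\{v>1/4\}$ lies in the union of the disjoint balls $B_{4/5}(z_j)$.

Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(t)=\frac1N\big(1-(1-2t)^{-N/2}\big)$ on $[0,1/4]$. The Lipschitz function
$$\Theta(t)=1-N\psi(t)+(1-2t)\psi'(t)$$
vanishes on $[0,1/4]$. Testing $-\Delta v=N$ with $\psi(v)$ gives
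$$|\Omega|=\int_\Omega\Theta(v)+\int_\Omega\psi'(v)(P-1).$$
For the unit ball this identity reads $|B|=\int_{B_{4/5}}\Theta(b)$. By (iii) and Lemma 6(b),
$$\big||\Omega|-k|B|\big|\le C\delta.\tag{5.6}$$

**Step 2: each ball lies almost inside $\Omega$.** Fix $j$ and translate so that $z_j=0$. For $\theta\in\mathbb S^n$ and $1/2<r<1$ let $y(r)=(b-v)_+(r\theta)$.

At points of $\Omega$ where $y>0$ we have $|\nabla v|^2=r^2+2y+(P-1)$. At such points,
$$y'\le|\nabla v|-r\le2y+(P-1)_+ .$$
At almost every other $r$ we have $y'\le0$. Apply Gronwall's inequality and average over the starting point in $(1/2,3/4)$. For $3/4\le r<1$ we get
$$(b-v)(r\theta)\le\omega(\theta):=C\int_{1/2}^{3/4}|v-b|(s\theta)\,ds+C\int_{1/2}^1(P-1)_+(s\theta)\,ds .\tag{5.7}$$
By (iii) and (5.3), $\int_{\mathbb S^n}\omega\le C\delta$.

Let
$$G_j=\{r\theta:\ 3/4<r<1,\ b(r\theta)>2\omega(\theta)\}.$$
On $G_j$ we have $v\ge b/2>0$. The complement of $G_j$ in $B_1\setminus B_{3/4}$ has measure at most $4\int\omega\le C\delta$. Also $|B_{4/5}\setminus\Omega|\le C\delta$, by (iii). Hence
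$$|B^j\setminus\Omega|\le C\delta.\tag{5.8}$$

**Step 3: the overlaps.** In $\Omega$ define $\zeta_j=\min\{|\nabla v+x-z_j|,1\}$, and again take $z_j=0$. Almost everywhere, $|\nabla\zeta_j|\le|A|\,1_{\{\zeta_j<1\}}$. On $B_1\cap\{\zeta_j<1\}$ we have $|\nabla v|\le2$, so $P\le C$. Lemma 6(b) and (iii) therefore give
$$\int_{\Omega\cap B_1}v|\nabla\zeta_j|^2\le C\delta,\qquad\int_{\Omega\cap B_{4/5}}\zeta_j^2\le\int_{B_{4/5}}|\nabla(v-b)|\le C\delta .$$

Let $r\theta\in G_j$ with $r>4/5$, and let $3/4<s<4/5$. The segment from $s\theta$ to $r\theta$ lies in $G_j$, where $v\ge b/2$. By Cauchy–Schwarz,
$$\zeta_j(r\theta)^2\le2\zeta_j(s\theta)^2+C\log\frac1{1-r}\int_s^r\big(v|\nabla\zeta_j|^2\big)(t\theta)\,dt .$$
The logarithm is integrable. Integrating in $s$, $r$ and $\theta$ gives $\int_{G_j}\zeta_j^2\le C\delta$.

For $i\ne j$ we have $|z_i-z_j|\ge1$, so $\zeta_i+\zeta_j\ge1$. Hence $|G_i\cap G_j|\le C\delta$. By (i), $B^i\cap B^j$ meets neither $B_{3/4}(z_i)$ nor $B_{3/4}(z_j)$. With Step 2, this gives
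$$|B^i\cap B^j|\le C\delta.\tag{5.9}$$

**Conclusion.** By (5.6), (5.8) and (5.9),
$$\Big|\Omega\setminus\bigcup_jB^j\Big|\le|\Omega|-k|B|+\sum_{i<j}|B^i\cap B^j|+\sum_j|B^j\setminus\Omega|\le C\delta .$$
The perimeter bound follows from (5.1) and (5.6). So the whole left side is at most $C\delta$, and Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

Suppose the theorem fails. Then there is a sequence with $\sigma_l\to0$ for which the inclusions with $C=l$ fail for every $z$. Since $(1-\sigma)|\Gamma|\le NV$, we have $\delta\le C\sigma$. So Lemma 7 and Steps 1–3 of §5.3 apply. We take $\rho=1-\frac1{8N}$ and put $r_0=1-\frac1{4N}$.

By the maximum principle, $P\le(1+\sigma)^2$. Thus $|\nabla v|\le2$, and the convergence in Lemma 7(ii) is uniform.

**There is one ball, and $\rho_e\to1$.** For $x\in\Omega$ let $\mu(t)=|\Omega\cap B_t(x)|>0$. Since $u_\nu\ge1/2$, the isoperimetric inequality and the divergence theorem give, for a.e. $t$,
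$$c\mu^{1-1/N}\le|\Gamma\cap B_t(x)|+\mu'\le2(N\mu+2\mu')+\mu' .$$
For $t\le t_0(N)$ the term $2N\mu$ can be absorbed. Integration then gives $\mu(t)\ge ct^N$.

In particular $c\le|\Omega|\le V<2|B|$, so (5.6) forces $k=1$. Take $z=z_1=0$. Since $|\Omega\triangle B|\to0$, the density bound gives $\rho_e\to1$.

**The inner ball.** Uniform convergence gives $B_\rho\subset\Omega$, so $v-b$ is harmonic in $B_\rho$. By Lemma 7(iii),
$$|v-b|\le C_1\sigma\quad\text{on }\overline{B_{r_0}} .$$
Since $(P-1)_+\le3\sigma$, (5.7) now gives $v\ge b-C\sigma$ on $B$. Hence $B_{1-C\sigma}\subset\Omega$, with a larger $C$.

**The outer ball.** Put $m=(\rho_e^2-1)/2$, so that $\rho_e-1\le m$. We may assume $m>C_1\sigma$.

Let $\varphi$ be the radial harmonic function with $\varphi(r_0)=0$ and $\varphi(\rho_e)=1$. For large $l$,
$$\varphi'(\rho_e)\ge\frac{(r_0/\rho_e)^{N-1}}{\rho_e-r_0}\ge2 .$$
Since $\Delta v\ge-N$ on $\mathbb R^N$, the comparison principle gives
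$$v\le b+C_1\sigma+(m-C_1\sigma)\varphi\qquad\text{for }r_0\le|x|\le\rho_e .$$
Both sides vanish at a point of $\Gamma\cap\partial B_{\rho_e}$. Comparing normal derivatives there,
$$1-\sigma\le u_\nu\le\rho_e-2(m-C_1\sigma)\le1-m+2C_1\sigma .$$
Thus $\rho_e-1\le m\le(2C_1+1)\sigma$.

Both inclusions therefore hold with a constant independent of $l$. This contradiction proves Theorem 3. ∎
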